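\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Packing Proof of the Exact Channel Synthesis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yu and Tan's bounds on the tradeoff between communication and shared randomness in exact channel synthesis over finite alphabets. We prove them in the sharp form due to Yu, in which the inner bound is the whole region. The new part is the achievability argument. We pack product measures under the target distribution and let the sender transmit whatever is left uncovered. A packing imposes only upper bounds, so one Chernoff upper-tail inequality replaces both R\'enyi-covering lemmas of the existing proof. Linear programming duality replaces the analysis of typical sets. The converse uses Yu's opposite-order coupling and is proved in full. The multi-letter characterization and the region for the doubly symmetric binary source follow.
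\end{abstract}

\section{Introduction}

How many bits must a sender transmit so that a receiver's output is distributed exactly as if it had come through a given noisy channel? The answer depends on how much randomness the two share. With an unlimited supply, the optimal rate is the mutual information $I(X;Y)$, as shown by Bennett et al.~\cite{BSST}; see also Winter~\cite{Winter} and Harsha et al.~\cite{Harsha}. When a vanishing error in total variation is tolerated, Cuff~\cite{Cuff} and Bennett et al.~\cite{BDHSW} determined the whole tradeoff between the two resources. Kumar, Li, and El Gamal~\cite{KLE} asked for the tradeoff when no error is tolerated, and found it for the binary erasure channel with uniform input.

Yu and Tan~\cite{YT} treated all finite alphabets, building on their work on exact common information~\cite{YTCI}. They obtained a multi-letter formula for the region, together with single-letter inner and outer bounds that meet for the doubly symmetric binary source (DSBS). In 2026, Yu showed that the inner bound is tight, first for Gaussian sources~\cite{YuG} and then for all finite alphabets~\cite{YuD}. Surveys of the earlier literature can be found in \cite{YTbook,Li}.

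Yu's work makes the converse short. Achievability remains the long half of the theorem, and \cite{YuD} takes it from \cite{YT}. That proof first solves an approximation problem under the R\'enyi divergence of order $\infty$. It restricts the source, the codewords and two test channels to nested typical sets and renormalizes each of them. It then applies a distributed R\'enyi-covering lemma, imported from \cite{YTCI}, and a two-sided centralized one. An encoder is obtained by Bayes' rule and analyzed by a change of measure. Finally, a mixture decomposition makes the code exact. In this paper we construct the exact code directly.

\subsection{Main Contributions}

The theorems below are known. What we contribute is a simpler proof.
\begin{itemize}
\item We show that any family of product measures that fits under the target can be completed to an exact code (Lemma~\ref{lem:complete}). The family is not required to approximate the target at any particular point. This removes the lower-tail estimates, the change of measure and the intermediate R\'enyi problem.
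\item We obtain such a family by random sampling, using one upper-tail inequality (Lemma~\ref{lem:pack}). This one-shot argument takes the place of both covering lemmas.
\item We truncate with the dual variables of a transportation problem. The passage to long blocks then needs only the weak law of large numbers for three scalar sums, and no types.
\item We combine these steps with Yu's converse to prove Theorems 1--3 of \cite{YT}. Apart from elementary probability and information theory, the only results quoted are linear programming duality and Carath\'eodory's theorem.
\end{itemize}

Several ingredients come from earlier work. Sending a small residual distribution uncompressed is an idea of Kumar, Li, and El Gamal~\cite{KLE}, also used in \cite{VK,YTCI,YT}. Chernoff and union bounds were applied to random codebooks for channel simulation in \cite{Winter,BDHSW}. Sampling and scaling down to satisfy packing constraints is the method of randomized rounding~\cite{RT}. An encoder that may decline all codewords is familiar from rejection sampling. The converse is Yu's~\cite{YuG,YuD}, and the DSBS calculation follows \cite{YT,Wyner}. We include both so that the proof is complete.

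\subsection{Notations}

The alphabets $\calX$ and $\calY$ are finite. The target is a probability mass function (pmf) $\pi$ on $\calX\times\calY$, and $\pi^n$ is its $n$-fold product. We assume that $\pi_X(x)>0$ for all $x$.\footnote{If the channel is also prescribed on inputs of probability zero, then on a block containing such an input the sender draws the output and transmits it. This does not affect the expected length.} The set of couplings of two pmfs $a$ and $b$ is $C(a,b)$. We write $[1:N]=\{1,\dots,N\}$, $x^i=(x_1,\dots,x_i)$ and $y_i^n=(y_i,\dots,y_n)$. Logarithms are natural, a bit counts as $\log2$, and $0\cdot\infty=0$. The binary entropy function is $H_2$.

\section{Problem Formulation}

A sender observes $X\sim\pi_X$. The sender and a receiver share a key $K$, which is uniform on $[1:N_0]$ and independent of $X$.

\begin{defn}
A \emph{code with key size $N_0$} consists of an encoder $P_{M|XK}$ with a countable message alphabet, a decoder $P_{Y|MK}$, and a binary prefix-free code for $M$ for each value of $K$. Its \emph{length} $L$ is the expected length of the transmitted codeword. The code is \emph{exact for $\pi$} if $(X,Y)\sim\pi$.
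\end{defn}

\begin{defn}
A pair $(R_0,R)\in\mathbb{R}_{\ge0}^2$ is \emph{achievable} if for every $n$ there is an exact code for $\pi^n$ with key size $\lceil e^{nR_0}\rceil$, and the lengths $L_n$ of these codes satisfy $\limsup_n L_n/n\le R$. The \emph{admissible region} $\calR_{\mathrm{Exact}}(\pi)$ is the closure of the set of achievable pairs.
\end{defn}

This is the formulation of \cite{YT}, with the rounding of the key size made explicit.

\section{Main Results}

\subsection{Maximal Cross-Entropy}

For pmfs $a$ on $\calX$ and $b$ on $\calY$, the \emph{maximal cross-entropy} of \cite{YT} is
\[
\calH(a,b\|\pi):=\max_{Q\in C(a,b)}\E_Q\log\frac{1}{\pi(X,Y)}\in[0,\infty].
\]
As in \cite{YuD}, we subtract the two entropies and put
\begin{equation}\label{eq:phi}
\Phi_\pi(a,b):=\calH(a,b\|\pi)-H(a)-H(b)=\max_{Q\in C(a,b)}\E_Q\log\frac{a(X)b(Y)}{\pi(X,Y)}.
\end{equation}

A \emph{decomposition} of $\pi$ is a Markov chain $X\to W\to Y$ in which $W$ is discrete and $(X,Y)\sim\pi$. Values of $W$ with probability zero are ignored. Every decomposition satisfies
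\begin{equation}\label{eq:dom}
P(w)P(x|w)P(y|w)\le\pi(x,y)\qquad\text{for all }w,x,y.
\end{equation}
In particular, $\pi$ is positive on $\supp P_{X|W=w}\times\supp P_{Y|W=w}$, so $\Phi_\pi(P_{X|W=w},P_{Y|W=w})$ is a bounded function of $w$. Denote its mean by
\[
\Phi(X;Y|W):=\sum_wP(w)\,\Phi_\pi(P_{X|W=w},P_{Y|W=w}).
\]
The inner bound of \cite{YT}, called $\calR^{(\mathrm{i})}$ there, is
\begin{equation}\label{eq:region}
\calR(\pi):=\bigcup_{\text{decompositions of }\pi}\bigl\{(R_0,R)\in\mathbb{R}_{\ge0}^2:\ R\ge I(W;X),\ \ R_0+R\ge\Phi(X;Y|W)\bigr\}.
\end{equation}
The following routine fact is proved in Appendix~\ref{app:closed}.

\begin{prop}\label{prop:closed}
The region $\calR(\pi)$ is closed, and it is unchanged if $W$ is restricted to at most $|\calX||\calY|+2$ values.
\end{prop}

We use linear programming duality in the following form; see, e.g., \cite[Theorem 1.3]{Villani}. If $a$ and $b$ are pmfs on finite sets $S$ and $T$, and $\ell:S\times T\to\mathbb{R}$, then
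\begin{equation}\label{eq:dual}
\max_{Q\in C(a,b)}\E_Q\,\ell(X,Y)=\min\bigl\{\E_af(X)+\E_bg(Y):\ f(x)+g(y)\ge\ell(x,y)\text{ on }S\times T\bigr\}.
\end{equation}

\subsection{Single-Letter Characterization}

The inclusion $\supseteq$ in the next theorem is due to Yu and Tan~\cite{YT}, and the inclusion $\subseteq$ to Yu~\cite[Theorem 4]{YuD}. Both are proved in Appendix~\ref{app:main}.

\begin{thm}[Single-Letter Characterization]\label{thm:main}
For every pmf $\pi$ on a finite alphabet, $\calR_{\mathrm{Exact}}(\pi)=\calR(\pi)$.
\end{thm}

The idea is as follows. Conditioned on the message and the key, the input and output of a code are independent. A code therefore cuts the target into product measures. It suffices to cut up nearly all of the mass, since the sender can afford to transmit the output itself on a rare event. So we need product measures whose sum stays below the target and has mass close to one. Randomly chosen measures will do, provided that each is everywhere much smaller than the target.

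To arrange this, one would like to discard the pairs $(x^n,y^n)$ at which the density
\[
\sum_{i=1}^n\log\frac{P(x_i|w_i)P(y_i|w_i)}{\pi(x_i,y_i)}
\]
is large. This would destroy the product structure, because the remaining set is not a rectangle. Duality bounds the density by a function of $x^n$ plus a function of $y^n$, and these can be truncated separately. The mean of this bound is $n\Phi(X;Y|W)$, whereas the mean of the density is $nI(W;XY)$. The difference is the cost that \cite{YT} attributes to type overflow.

\begin{rem}
The encoder of \cite{YT} divides by the $X^n$-marginal induced by the codebook. That marginal must then be bounded from below for every typical input and every key. Our encoder divides by a fixed multiple of $\pi_X^n$. Wherever the codebook falls short, the missing probability becomes the probability of sending the output uncompressed, and only its average matters. This is why upper bounds suffice.
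\end{rem}

\subsection{Multi-Letter Characterization and Single-Letter Bounds}

Let $\calR_{\mathrm{Cuff}}(\pi)$ be the region \eqref{eq:region} with $I(W;XY)$ in place of $\Phi(X;Y|W)$. Let $\calR^{(\mathrm{o})}(\pi)$ be the region \eqref{eq:region} with
\begin{equation}\label{eq:outer}
-H(XY|W)+\inf_{Q\in C(P_W,P_W)}\sum_{w,w'}Q(w,w')\,\calH(P_{X|W=w},P_{Y|W=w'}\|\pi)
\end{equation}
in place of $\Phi(X;Y|W)$. The general results of Yu and Tan are deduced in Appendix~\ref{app:bounds}.

\begin{thm}[{\cite[Theorems 1 and 2]{YT}}]\label{thm:bounds}
For every pmf $\pi$ on a finite alphabet,
\[
\calR_{\mathrm{Exact}}(\pi)=\mathrm{cl}\bigcup_{n\ge1}\frac1n\calR(\pi^n)
\qquad\text{and}\qquad
\calR(\pi)\subseteq\calR_{\mathrm{Exact}}(\pi)\subseteq\calR^{(\mathrm{o})}(\pi)\cap\calR_{\mathrm{Cuff}}(\pi).
\]
\end{thm}

The inclusions hold even when $W$ is required to be finite in all three single-letter regions.

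\subsection{Doubly Symmetric Binary Source}

Let $X$ be uniform on $\{-1,1\}$, and let $Y$ be the output of a binary symmetric channel with input $X$ and crossover probability $p$. The region is evaluated in Appendix~\ref{app:dsbs}.

\begin{thm}[{\cite[Theorem 3]{YT}}]\label{thm:dsbs}
For $0<p<\frac12$, a pair $(R_0,R)\in\mathbb{R}^2_{\ge0}$ lies in $\calR_{\mathrm{Exact}}(\pi)$ if and only if, for some $\alpha\in[0,p]$ and $\beta:=\frac{p-\alpha}{1-2\alpha}$,
\begin{align*}
R&\ge\log2-H_2(\alpha),\\
R_0+R&\ge\log\frac{2}{1-p}+(\alpha+\beta)\log\frac{1-p}{p}-H_2(\alpha)-H_2(\beta).
\end{align*}
For $p=0$ the only constraint is $R\ge\log2$, and for $p=\frac12$ there is none.
\end{thm}

\section{Concluding Remarks}

The two halves of Theorem~\ref{thm:main} use the two sides of \eqref{eq:dual}. A coupling limits the weight with which a product measure can fit under the target, which gives the converse. A pair of dual variables selects a rectangle on which it does fit, which gives achievability.

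The finiteness of the alphabets enters the union bound in Lemma~\ref{lem:pack} and the cost of sending an output uncompressed. We have not treated the extensions to countable and Gaussian sources in \cite{YT,YuG}, for which these steps would need further work.

\appendices

\section{Proof of Proposition \ref{prop:closed}}\label{app:closed}

The triple $(P_{XY},H(X|W),\Phi(X;Y|W))$ is the mean over $w$ of the bounded vector
\[
\bigl(P_{X|W=w}P_{Y|W=w},\ H(P_{X|W=w}),\ \Phi_\pi(P_{X|W=w},P_{Y|W=w})\bigr),
\]
which lies in an affine space of dimension $|\calX||\calY|+1$. The mean of a bounded random vector belongs to the convex hull of its range. By Carath\'eodory's theorem, $|\calX||\calY|+2$ values of $w$ therefore reproduce the triple.

On a fixed alphabet for $W$, the parameters $(P_W,P_{X|W},P_{Y|W})$ with $P_{XY}=\pi$ form a compact set, on which the entropies are continuous. So $\calR(\pi)$ is closed provided that $\calH(\cdot,\cdot\|\pi)$ is lower semicontinuous. Fix $(a,b)$ and $\epsilon\in(0,1)$. Every $(a',b')$ near $(a,b)$ satisfies $a'\ge(1-\epsilon)a$ and $b'\ge(1-\epsilon)b$. For any $Q\in C(a,b)$, adding a coupling of the two remainders to $(1-\epsilon)Q$ gives an element of $C(a',b')$. Since $\log(1/\pi)\ge0$, we get $\calH(a',b'\|\pi)\ge(1-\epsilon)\calH(a,b\|\pi)$, as required.

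\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Achievability}

The two lemmas below concern a single use of an arbitrary target $\pi$. We will apply them to $\pi^n$.

\begin{lem}[Completion]\label{lem:complete}
For $m\in[1:N]$ and $k\in[1:N_0]$, let $a_{mk}$ be a nonnegative function on $\calX$ and let $b_{mk}$ be a pmf on $\calY$. Suppose that
\begin{align}
\frac1N\sum_ma_{mk}(x)&\le\pi_X(x)&&\text{for all }k,x,\label{eq:pack1}\\
\frac1{NN_0}\sum_{m,k}a_{mk}(x)b_{mk}(y)&\le\pi(x,y)&&\text{for all }x,y.\label{eq:pack2}
\end{align}
Let $\theta:=1-\frac1{NN_0}\sum_{m,k,x}a_{mk}(x)$ be the uncovered mass. Then there is an exact code for $\pi$ with key size $N_0$ and length at most $\log N+\theta\log|\calY|+\log4$.
\end{lem}

\begin{IEEEproof}
Let $r(x,y)\ge0$ be the right side of \eqref{eq:pack2} minus the left side, and let $r(x):=\sum_yr(x,y)$. Given $(x,k)$, the sender transmits the index $m$ with probability $a_{mk}(x)/(N\pi_X(x))$, and the receiver then draws $Y\sim b_{mk}$. By \eqref{eq:pack1}, these probabilities sum to at most one. With the remaining probability the sender \emph{escapes}: it draws $Y\sim r(x,\cdot)/r(x)$ and transmits $Y$ itself.

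Averaging over the key gives
\[
\Prob(X=x,\ \text{escape})=\pi_X(x)-\frac1{NN_0}\sum_{m,k}a_{mk}(x)=r(x).
\]
Thus no escape occurs when $r(x)=0$, and $\Prob(X=x,Y=y,\ \text{escape})=r(x,y)$. The probability of $(x,y)$ without an escape is the left side of \eqref{eq:pack2}. The two add up to $\pi(x,y)$, so the code is exact.

The escape probability is $\sum_xr(x)=\theta$. One flag bit followed by $\lceil\log_2N\rceil$ or $\lceil\log_2|\calY|\rceil$ bits gives the stated length.
\end{IEEEproof}

We need one form of the Chernoff bound. If $U_1,U_2,\dots$ are finitely many independent $[0,1]$-valued random variables with $\sum_j\E U_j\le t$, and $0<\delta\le1$, then
\begin{equation}\label{eq:chernoff}
\Prob\Bigl(\sum_jU_j>(1+\delta)t\Bigr)\le e^{-\delta^2t/4}.
\end{equation}
Indeed, let $\lambda=\delta/2$. Since $e^{\lambda u}\le1+(\lambda+\lambda^2)u$ on $[0,1]$, we have $\E e^{\lambda\sum_jU_j}\le e^{(\lambda+\lambda^2)t}$. Markov's inequality bounds the probability by $e^{(\lambda^2-\lambda\delta)t}=e^{-\delta^2t/4}$.

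\begin{lem}[Random Packing]\label{lem:pack}
Let $X\to W\to Y$ be a decomposition of $\pi$. Let $N,N_0$ be positive integers, and let $t>0$ and $0<\delta\le1$ satisfy
\begin{equation}\label{eq:union}
|\calX|(N_0+|\calY|)\,e^{-\delta^2t/4}<\tfrac12.
\end{equation}
Suppose that for each $w$ we have a rectangle $A_w\times B_w\subseteq\calX\times\calY$ on which
\begin{equation}\label{eq:small}
P(x|w)\le\frac Nt\,\pi_X(x)\qquad\text{and}\qquad P(x|w)P(y|w)\le\frac{NN_0}{t}\,\pi(x,y).
\end{equation}
Let $\eta:=\Prob((X,Y)\notin A_W\times B_W)$. Then there is an exact code for $\pi$ with key size $N_0$ and length at most
\[
\log N+(\delta+2\eta)\log|\calY|+\log4.
\]
\end{lem}

\begin{IEEEproof}
Define
\[
\mu_w(x,y):=P(x|w)P(y|w)\,1\{x\in A_w,\ y\in B_w\},\qquad\mu_w(x):=\sum_y\mu_w(x,y).
\]
This is a product measure, so $\mu_w(x,y)=\mu_w(x)b_w(y)$ for some pmf $b_w$. Moreover, $\E\mu_W(x,y)\le\pi(x,y)$ and $\E\mu_W(x)\le\pi_X(x)$. Draw $W_{mk}\sim P_W$ independently for all $m\in[1:N]$ and $k\in[1:N_0]$, and set
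\[
a_{mk}(x):=\frac{\mu_{W_{mk}}(x)}{1+\delta},\qquad b_{mk}:=b_{W_{mk}}.
\]

For each $(k,x)$, and for each $(x,y)$ with $\pi(x,y)>0$, consider respectively the families
\[
\Bigl(\frac{t\,\mu_{W_{mk}}(x)}{N\pi_X(x)}\Bigr)_{m}\qquad\text{and}\qquad\Bigl(\frac{t\,\mu_{W_{mk}}(x,y)}{NN_0\,\pi(x,y)}\Bigr)_{m,k}.
\]
The members of each family are independent, lie in $[0,1]$ by \eqref{eq:small}, and have means that sum to at most $t$. The corresponding constraint in \eqref{eq:pack1} or \eqref{eq:pack2} says precisely that the family sums to at most $(1+\delta)t$. Where $\pi(x,y)=0$, every $\mu_w(x,y)$ vanishes and \eqref{eq:pack2} is automatic. By \eqref{eq:chernoff}, \eqref{eq:union} and the union bound, the probability that some constraint fails is less than $\frac12$.

The random variable $D:=1-\frac1{NN_0}\sum_{m,k,x}\mu_{W_{mk}}(x)$ is nonnegative and has mean $\eta$. So $D>2\eta$ with probability at most $\frac12$. Hence some realization satisfies all the constraints and has $D\le2\eta$. Its uncovered mass is $\theta=(\delta+D)/(1+\delta)\le\delta+2\eta$, and Lemma~\ref{lem:complete} applies.
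\end{IEEEproof}

We now prove that $\calR(\pi)\subseteq\calR_{\mathrm{Exact}}(\pi)$. Let $(R_0,R)$ satisfy the inequalities in \eqref{eq:region} for a decomposition with finite $W$, and fix $\epsilon>0$. Write $S_w$ and $T_w$ for the supports of $P_{X|W=w}$ and $P_{Y|W=w}$. By \eqref{eq:phi} and \eqref{eq:dual}, there are real functions $f_w$ on $S_w$ and $g_w$ on $T_w$ such that
\begin{equation}\label{eq:potentials}
\log\frac{P(x|w)P(y|w)}{\pi(x,y)}\le f_w(x)+g_w(y)\quad\text{on }S_w\times T_w,
\end{equation}
and $\E f_W(X)+\E g_W(Y)=\Phi(X;Y|W)$. By moving a constant from $g$ to $f$, we may assume that $\E g_W(Y)=0$. Then $\E f_W(X)\le R_0+R$.

Take $n$ independent copies of $(W,X,Y)$, which form a decomposition of $\pi^n$, and define
\begin{align*}
A_{w^n}&:=\Bigl\{x^n\in\prod_iS_{w_i}:\ \sum_i\log\frac{P(x_i|w_i)}{\pi_X(x_i)}\le n(R+\epsilon),\ \ \sum_if_{w_i}(x_i)\le n(R_0+R+\epsilon)\Bigr\},\\
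B_{w^n}&:=\Bigl\{y^n\in\prod_iT_{w_i}:\ \sum_ig_{w_i}(y_i)\le n\epsilon\Bigr\}.
\end{align*}
The terms of the three sums have means at most $R$, $R_0+R$ and $0$, respectively. By the weak law of large numbers,
\[
\eta_n:=\Prob\bigl((X^n,Y^n)\notin A_{W^n}\times B_{W^n}\bigr)\to0.
\]
On $A_{w^n}\times B_{w^n}$, the definitions and \eqref{eq:potentials} give
\[
P(x^n|w^n)\le e^{n(R+\epsilon)}\pi_X^n(x^n),\qquad P(x^n|w^n)P(y^n|w^n)\le e^{n(R_0+R+2\epsilon)}\pi^n(x^n,y^n).
\]
So \eqref{eq:small} holds for $\pi^n$ with
\[
N=\lceil e^{n(R+3\epsilon)}\rceil,\qquad N_0=\lceil e^{nR_0}\rceil,\qquad t=e^{n\epsilon}.
\]
Take $\delta=1/n$. Then \eqref{eq:union} holds for large $n$, because $|\calX|^n(N_0+|\calY|^n)$ grows only exponentially while $e^{-\delta^2t/4}$ decays doubly exponentially. Lemma~\ref{lem:pack} gives exact codes with
\[
\frac{L_n}{n}\le\frac{\log N+\log4}{n}+\Bigl(\frac1n+2\eta_n\Bigr)\log|\calY|\longrightarrow R+3\epsilon.
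\]
For the finitely many remaining $n$, the sender draws $Y^n$ and transmits it. Thus $(R_0,R+3\epsilon)$ is achievable for every $\epsilon>0$, and $(R_0,R)\in\calR_{\mathrm{Exact}}(\pi)$.

\subsection{Converse}

The next lemma is the $n$-letter form of Yu's argument in \cite[Sections II and III]{YuD}.

\begin{lem}[Opposite-Order Coupling]\label{lem:single}
Let $X^n\to Z\to Y^n$ be a decomposition of $\pi^n$, and let $J$ be uniform on $[1:n]$ and independent of it. Put $W:=(Z,J,X^{J-1},Y_{J+1}^n)$, $X:=X_J$ and $Y:=Y_J$. Then $X\to W\to Y$ is a decomposition of $\pi$, and
\[
nI(W;X)=I(Z;X^n),\qquad n\Phi(X;Y|W)\le\Phi(X^n;Y^n|Z).
\]
\end{lem}

\begin{IEEEproof}
Clearly $(X,Y)\sim\pi$. Given $W=(z,i,x^{i-1},y_{i+1}^n)$, the variables $X$ and $Y$ are independent, with pmfs $P(x_i|z,x^{i-1})$ and $P(y_i|z,y_{i+1}^n)$. The chain rule gives $nH(X|W)=H(X^n|Z)$. Together with $nH(X)=H(X^n)$, this proves the equality.

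For the inequality, fix $z$ and let $a:=P_{X^n|Z=z}$ and $b:=P_{Y^n|Z=z}$. Conditional pmfs given null events may be chosen arbitrarily. Let $Q_i(\cdot,\cdot|x^{i-1},y_{i+1}^n)$ be a coupling that attains $\Phi_\pi\bigl(a(\cdot|x^{i-1}),b(\cdot|y_{i+1}^n)\bigr)$, and set
\[
Q(x^n,y^n):=\prod_{i=1}^nQ_i(x_i,y_i|x^{i-1},y_{i+1}^n).
\]
Fix $i$ and sum over $y_1,y_2,\dots,y_{i-1}$ in that order. When its turn comes, $y_j$ occurs only in the $j$th factor, which sums to $a(x_j|x^{j-1})$. In the same way, sum over $x_n,x_{n-1},\dots,x_{i+1}$. The result is
\begin{equation}\label{eq:marginal}
Q(x^i,y_i^n)=a(x^{i-1})\,b(y_{i+1}^n)\,Q_i(x_i,y_i|x^{i-1},y_{i+1}^n).
\end{equation}
The cases $i=n$ and $i=1$ show that $Q\in C(a,b)$. Therefore
\begin{align*}
\Phi_{\pi^n}(a,b)&\ge\sum_{i=1}^n\E_Q\log\frac{a(X_i|X^{i-1})\,b(Y_i|Y_{i+1}^n)}{\pi(X_i,Y_i)}\\
&=\sum_{i=1}^n\ \sum_{x^{i-1},\,y_{i+1}^n}a(x^{i-1})\,b(y_{i+1}^n)\,\Phi_\pi\bigl(a(\cdot|x^{i-1}),b(\cdot|y_{i+1}^n)\bigr),
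\end{align*}
where the equality uses \eqref{eq:marginal} and the choice of $Q_i$. Averaging over $z$ turns the two ends into $\Phi(X^n;Y^n|Z)$ and $n\Phi(X;Y|W)$.
\end{IEEEproof}

Consider an exact code for $\pi^n$ with key size $N_0$ and finite length $L_n$, and let $Z:=(M,K)$. Then $X^n\to Z\to Y^n$ is a decomposition of $\pi^n$. Kraft's inequality gives $H(M|K)\le L_n$. Since $K$ is independent of $X^n$,
\[
I(Z;X^n)=I(M;X^n|K)\le L_n.
\]
Next, as in \cite[Section II-A]{YuG}, apply \eqref{eq:dom} to this decomposition. It shows that for $Z=z$ the ratio inside the last logarithm in \eqref{eq:phi} is at most $1/P(z)$, whatever the coupling. Hence
\[
\Phi(X^n;Y^n|Z)\le H(Z)\le\log N_0+L_n.
\]
By Lemma~\ref{lem:single}, $(\frac1n\log N_0,\frac1nL_n)\in\calR(\pi)$. The region $\calR(\pi)$ is closed by Proposition~\ref{prop:closed}, and increasing either rate preserves membership. Letting $n\to\infty$ shows that it contains every achievable pair, and hence all of $\calR_{\mathrm{Exact}}(\pi)$.

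\section{Proof of Theorem \ref{thm:bounds}}\label{app:bounds}

Lemma~\ref{lem:single} gives $\frac1n\calR(\pi^n)\subseteq\calR(\pi)$ for all $n$, with equality at $n=1$. So the closure of the union is $\calR(\pi)$, which equals $\calR_{\mathrm{Exact}}(\pi)$ by Theorem~\ref{thm:main}.

For any decomposition, choosing the product coupling in \eqref{eq:phi} gives $\Phi(X;Y|W)\ge I(W;XY)$. Choosing the diagonal coupling $w'=w$ shows that \eqref{eq:outer} is at most $\Phi(X;Y|W)$. Hence $\calR(\pi)\subseteq\calR^{(\mathrm{o})}(\pi)\cap\calR_{\mathrm{Cuff}}(\pi)$, and Theorem~\ref{thm:main} gives the stated inclusions. By Proposition~\ref{prop:closed}, finite $W$ suffices throughout.

\section{Proof of Theorem \ref{thm:dsbs}}\label{app:dsbs}

By Theorem~\ref{thm:main}, it suffices to evaluate $\calR(\pi)$. For $p=\frac12$, take $W$ constant. For $p=0$, take $W=X$ and note that $I(W;X)\ge I(X;Y)=\log2$ for every decomposition.

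Now let $0<p<\frac12$. Put $c:=\log\frac2{1-p}$, $\kappa:=\log\frac{1-p}{p}$ and $\psi(s):=\kappa s-H_2(s)$, so that
\[
\log\frac1{\pi(x,y)}=c+\kappa\,1\{x\ne y\}.
\]
If pmfs $a$ and $b$ on $\{-1,1\}$ have means $u$ and $v$, the largest value of $\Prob(X\ne Y)$ over their couplings is $1-|u+v|/2$. Therefore
\begin{equation}\label{eq:binary}
\Phi_\pi(a,b)\ge c+\psi\Bigl(\frac{1-|u|}2\Bigr)+\psi\Bigl(\frac{1-|v|}2\Bigr),
\end{equation}
with equality when $uv\ge0$.

\emph{Inner Bound:} Let $W$ be uniform on $\{-1,1\}$, and obtain $X$ and $Y$ by flipping $W$ independently with probabilities $\alpha$ and $\beta$. This is a decomposition of $\pi$, because $(1-2\alpha)(1-2\beta)=1-2p$. It has $I(W;X)=\log2-H_2(\alpha)$ and $\Phi(X;Y|W)=c+\psi(\alpha)+\psi(\beta)$, which are the bounds in the theorem.

\emph{Outer Bound:} Given any decomposition, let $U:=\E[X|W]$ and $V:=\E[Y|W]$, and set
\[
\alpha:=\frac{1-\sqrt{\E U^2}}2,\qquad\beta':=\frac{1-\sqrt{\E V^2}}2.
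\]
The function
\[
-H_2\Bigl(\frac{1-\sqrt s}2\Bigr)=-\log2+\sum_{j\ge1}\frac{s^j}{2j(2j-1)}
\]
is convex in $s\in[0,1]$. Since $\kappa>0$, so is $\psi(\frac{1-\sqrt s}2)$. Jensen's inequality and \eqref{eq:binary} give
\[
I(W;X)\ge\log2-H_2(\alpha),\qquad\Phi(X;Y|W)\ge c+\psi(\alpha)+\psi(\beta').
\]
By the Cauchy--Schwarz inequality and conditional independence,
\[
(1-2\alpha)(1-2\beta')\ge\E[UV]=\E[XY]=1-2p.
\]
Both factors on the left lie in $[0,1]$. It follows that $\alpha\le p$ and $\beta'\le\beta\le p$, where $\beta=\frac{p-\alpha}{1-2\alpha}$. Finally, $\psi'(s)=\kappa-\log\frac{1-s}s\le0$ on $(0,p]$. So $\psi(\beta')\ge\psi(\beta)$, which completes the proof.

\end{document}
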